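\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\title{Chern classes of stable co-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every rank, which Chern classes belong to stable co-Higgs
bundles on $\PP^2$. Given the rank and $c_1$, the least value of $c_2$ is followed
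by an explicit gap, possibly empty, after which every value occurs. On an arbitrary
projective surface we prove a Bogomolov inequality for co-Higgs sheaves with an
optimal correction term. The uncorrected inequality holds if and only if the tangent
bundle contains no big line bundle. In all dimensions we obtain a uniform inequality
in which equality characterizes projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety with tangent bundle $T$. A
\emph{co-Higgs bundle} on $X$ consists of a vector bundle $E$ and a homomorphism
$\phi:E\to E\otimes T$ satisfying $\phi\wedge\phi=0$. These pairs are the generalized
holomorphic bundles of an ordinary complex manifold \cite{Gu,Hi}. Rayan \cite{R1}
showed that among curves only $\PP^1$ carries new stable examples, and found all of
their splitting types.

In higher dimension the first problem is to decide which moduli spaces are nonempty.
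For $\phi=0$ and rank $r$, Bogomolov's inequality \cite{Bo} says that the
\emph{discriminant}
\[
\Delta(E)=2rc_2-(r-1)c_1^2
\]
of a semistable bundle on a surface is nonnegative, and Dr\'ezet and Le Potier
\cite{DL} solved the problem on $\PP^2$. The inequality persists for Higgs bundles
\cite{Si}. It fails for co-Higgs bundles, as $\CO\oplus\CO(-1)$ on $\PP^2$ already
shows. Earlier existence results for co-Higgs bundles on surfaces concern rank two
\cite{R2,VC,Co,Ba}, fields of square zero \cite{BH}, or toric sheaves \cite{AW}.

Our main result solves the existence problem on $\PP^2$ in all ranks. Given $r$ and
$c_1$, let $f$ be the remainder of $c_1+\binom r2$ on division by $r$, and let $e$ be
the least integer $\geq2$ congruent to $\pm f$ modulo $r$. Put
$\kappa_r=r^2(r^2-1)/12$ and define $\delta$ by
\begin{equation}\label{delta}
\Delta=-\kappa_r+(r-1)f(r-f)+2r\delta .
\end{equation}
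Then $\delta$ is an integer, and differs from $c_2$ by a function of $r$ and $c_1$.
For $r\geq3$ we prove that a stable co-Higgs bundle exists if and only if
\[
\delta=0\qquad\text{or}\qquad\delta\geq e-2
\]
(Theorem \ref{Main}). In rank $5$ with $c_1=0$, for example, the possible values of
$c_2$ are $-5$ and all integers $\geq-2$. Torsion-free sheaves fill the gap, and
exist exactly when $\delta\geq0$. Rank two is settled in Remark \ref{RankTwo}. The same
proof finds all triples $(r,c_1,c_2)$, $r\geq 3$, for reflexive sheaves on $\PP^n$.

We then find what replaces Bogomolov's inequality on any surface. If $\nu(X)$ is the
largest volume of a line bundle contained in $T$, then every semistable co-Higgs sheaf,
for every polarization, satisfies
\[
\Delta(E)\geq-\kappa_r\,\nu(X).
\]
The constant $\nu(X)$ cannot be lowered on any surface (Theorem \ref{Surfaces}).
Finally, on a polarized manifold $(X,H)$ of dimension $n\geq2$ we have
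$\Delta(E)\cdot H^{n-2}\geq-\kappa_rH^n$, and equality in rank $r\geq2$ is possible only
on $(\PP^n,\CO(1))$ (Theorem \ref{Uniform}). Away from projective space we obtain these
inequalities, but not a full list of Chern classes.

Several of the ingredients are classical. The term $(r-1)f(r-f)$ is the correction in
Halphen's bound for the genus of space curves \cite{Hs}. For fields on $\PP^2$ with
values in $\CO(1)$, the inequality $\delta\geq0$ is a case of the bound of Macr\`i and
Schmidt for two-dimensional sheaves on $\PP^3$ \cite{MS}. The gap comes from
Hartshorne's gap in the genera of Cohen--Macaulay space curves \cite{Ha}. A co-Higgs
field, however, need not take values in any line bundle, so these results do not apply
to it directly. Our main step is to combine $\phi$ with the derivative used in the
Grauert--M\"ulich theorem \cite{OSS}. Together they generate an action of the Heisenberg
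algebra, and its relations force $\phi$ into a line bundle when $\delta$ is small.

\begin{note}
Varieties are defined over $\CC$, and $X$ is smooth and projective of dimension
$n\geq2$. On $\PP^n$ we regard $c_1$, $c_2$ and $\Delta$ as integers. We write $E^*$ for
the dual of a sheaf. The identity $\kappa_r=\sum_{1\leq i<j\leq r}(j-i)^2$ is used without
comment.
\end{note}

\section{Stability and the discriminant}

A \emph{polarization} will mean an ample class or, if $X$ is a surface, any nonzero nef
rational class $P$. The slope of a torsion-free sheaf is
$\mu(E)=c_1(E)\cdot P^{n-1}/\rk E$. In this generality Harder--Narasimhan filtrations
exist, and a semistable torsion-free sheaf satisfies Bogomolov's inequality
$\Delta\cdot P^{n-2}\geq0$. See \cite{HL} for ample classes and \cite{GKP} for nef ones.

\begin{definition}
Let $V$ be a vector bundle. A \emph{$V$-pair} is a torsion-free sheaf $E$ with a map
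$\phi:E\to E\otimes V$ whose contractions $\phi_\xi$, for local sections $\xi$ of $V^*$,
commute with one another. A subsheaf $F$ is \emph{invariant} if
$\phi(F)\subseteq F\otimes V$. The pair is \emph{stable} if $\mu(F)<\mu(E)$ for every
invariant $F$ with $0<\rk F<\rk E$, and \emph{semistable} if $\mu(F)\leq\mu(E)$ for all
such $F$. A \emph{co-Higgs sheaf} is a $T$-pair.
\end{definition}

It is enough to test saturated subsheaves. Stability and semistability are preserved by
dualizing, by tensoring with a line bundle, and by adding to $\phi$ a scalar field in
$H^0(V)$. Passing from $E$ to $E^{**}$ does not increase $\Delta\cdot P^{n-2}$, so lower
bounds need only be proved for reflexive sheaves. These are locally free outside
codimension three.

If $E$ has a filtration with torsion-free quotients $G_i$ of rank $r_i$, and
$s_i=c_1(G_i)/r_i$, then additivity of the Chern character gives
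\begin{equation}\label{Additive}
\frac{\Delta(E)}r=\sum_i\frac{\Delta(G_i)}{r_i}-\frac1r\sum_{i<j}r_ir_j(s_i-s_j)^2 .
\end{equation}
The following consequence is standard in method; compare \cite{La}.

\begin{lemma}\label{Basic}
Suppose that $P^n>0$, and that either $P$ is ample or $V$ is a line bundle. If
$\mu_{\max}(V)\leq\tau P^n$ with $\tau\geq0$, then every semistable $V$-pair of rank $r$
satisfies
\[
\Delta(E)\cdot P^{n-2}\geq-\kappa_r\tau^2P^n .
\]
If equality holds with $P$ ample, $\tau>0$ and $r\geq2$, then $V$ contains a line bundle
numerically equivalent to $\tau P$.
\end{lemma}

\begin{proof}
Let $F_i$ be the Harder--Narasimhan filtration of the sheaf $E$, with quotients $G_i$ of
slopes $\mu_1>\mu_2>\cdots$. A proper step $F_i$ is not invariant, so
$F_i\to(E/F_i)\otimes V$ is nonzero. Hence $\mu_i-\mu_{i+1}\leq\tau P^n$. List the slopes
as $m_1\geq\cdots\geq m_r$, repeating $\mu_i$ exactly $r_i$ times. By \eqref{Additive},
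Bogomolov's inequality for the $G_i$, and the Hodge index theorem,
\[
\Delta(E)\cdot P^{n-2}\geq-\frac1{P^n}\sum_{a<b}(m_a-m_b)^2\geq-\kappa_r\tau^2P^n .
\]
In the case of equality each $G_i$ has rank one and $s_i-s_{i+1}\equiv\tau P$. The map
$F_1\to(E/F_2)\otimes V$ then vanishes for reasons of slope. So $G_1\to G_2\otimes V$ is
nonzero, and it embeds $(G_1\otimes G_2^*)^{**}$ in $V$.
\end{proof}

\section{Grothendieck numbers on a general line}\label{SecLines}

Let $(E,\phi)$ be a semistable reflexive co-Higgs sheaf of rank $r\geq2$ on $\PP^n$. Its
restriction to a general line is $\bigoplus\CO(d_i)$, where $d_1\geq\cdots\geq d_r$. Write
\[
\Delta(\mathbf d)=c_1^2-r\sum_i d_i^2=-\sum_{i<j}(d_i-d_j)^2
\]
for the discriminant of the split bundle with these Grothendieck numbers.

Fix a general point $o\in\PP^n$. A general $z\in T_o$ determines a line through $o$. Let
$F^a(z)\subseteq E_o$ be the fibre of the subbundle $\bigoplus_{d_i\geq a}\CO(d_i)$ on that
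line. These subspaces have three properties.

\begin{enumerate}
\item[(i)] \emph{Differentiation with respect to $z$ takes $F^a(z)$ into $F^{a-1}(z)$.}
This is the Grauert--M\"ulich argument \cite[Ch.~II, \S2.1]{OSS}. On the variety of pointed
lines, the derivative is a homomorphism $R\otimes F^a\to E/F^a$, where $R$ is the relative
tangent bundle over $\PP^n$. Along each line $R$ is $\CO(-1)^{n-1}$, so the image lies in
$F^{a-1}/F^a$.

\item[(ii)] \emph{If $\xi\in T_o^*$ annihilates $z$, then $\phi_\xi F^a(z)\subseteq F^{a-1}(z)$.}
Indeed, the normal bundle of a line is $\CO(1)^{n-1}$.

\item[(iii)] \emph{If $d_r<a\leq d_1$ and $F^a(z)$ is independent of $z$, then a general
$\phi_\xi$ does not preserve it.} As $o$ varies, these subspaces define a saturated
subsheaf $F^a\subset E$ whose restriction to a general line is
$\bigoplus_{d_i\geq a}\CO(d_i)$. Its slope exceeds that of $E$, so it is not invariant.
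In this situation we say that $F^a$ \emph{descends}.
\end{enumerate}

Choose a general pencil of directions $z(t)=z_0+tz_1$, and a general
$\xi(t)=\xi_0+t\xi_1$ subject to $\langle\xi(t),z(t)\rangle=0$. Then $\xi_0$ is a general
element of $T_o^*$. The spaces $F^a(z(t))$ filter $E_o\otimes\CC(t)$, with quotients
$G^a=F^a/F^{a+1}$. By (i) and (ii), the operators $d/dt$ and $\phi_{\xi(t)}$ induce
$\CC(t)$-linear maps
\[
u_a,\;w_a:\;G^a\longrightarrow G^{a-1},
\]
respectively. Here $u_a=0$ if and only if $F^a$ descends. The commutator
$[d/dt,\phi_{\xi(t)}]=\phi_{\xi_1}$ commutes with $d/dt$ because it is constant, and with
$\phi_{\xi(t)}$ because $\phi\wedge\phi=0$. On $\bigoplus G^a$ we therefore have the
Heisenberg relations
\begin{equation}\label{Heisenberg}
[u,[u,w]]=[w,[u,w]]=0 .
\end{equation}

\begin{proposition}\label{GM}
We have $(u_a,w_a)\neq(0,0)$ for $d_r<a\leq d_1$. In particular $d_i-d_{i+1}\leq1$ for all
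$i$. Moreover,
\[
\Delta(E)\geq\Delta(\mathbf d)+2r\cdot\#\{a:u_a\neq0\}.
\]
\end{proposition}

For split bundles, the bound on $d_i-d_{i+1}$ is noted in \cite[\S6]{R1}.

\begin{proof}
If $u_a=0$ then $w_a\neq0$ by (iii). Thus $G^a\neq0$ for $d_r\leq a\leq d_1$, which is the
second assertion.

The lines of the pencil sweep out a general plane, along which $E$ is locally free. Blow
up this plane at $o$. Let $h$ be the pullback of the class of a line, $\theta$ the class of
the resulting ruling, and $\Sigma$ the exceptional curve. Then $h^2=h\theta=\theta\Sigma=1$
and $\theta^2=h\Sigma=0$. The filtrations along the ruling define saturated subsheaves
$\CF^a$ of the pullback of $E$, with
\[
c_1(\CF^a)=\Big(\sum_{d_i\geq a}d_i\Big)h-q_a\theta
\]
for integers $q_a$, which vanish unless $d_r<a\leq d_1$. The pullback of $E$ is trivial along
$\Sigma$. So $\det\CF^a|_\Sigma=\CO_\Sigma(-q_a)$ maps nontrivially to a trivial bundle, by
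the Pl\"ucker coordinates of $F^a(z(t))$. It follows that $q_a\geq0$, and that $q_a\geq1$ if
$u_a\neq0$.

The quotient $\CF^a/\CF^{a+1}$, of rank $r_a$ say, restricts to $\CO(a)^{r_a}$ on a general
fibre. It is therefore $\theta$-semistable, and Bogomolov's inequality reads
\[
2\ch_2(\CF^a/\CF^{a+1})\leq r_aa^2-2a(q_a-q_{a+1}).
\]
Summing over $a$ gives $2\ch_2(E)\leq\sum d_i^2-2\sum q_a$. Since $\Delta=c_1^2-2r\ch_2$,
the inequality follows.
\end{proof}

Call a sequence of integers $\mathbf d$ \emph{admissible} if each $d_i-d_{i+1}$ is $0$ or
$1$, and call $i$ a \emph{repeat} if $d_i=d_{i+1}$. Exactly one admissible sequence of length
$r$ and sum $c_1$ has at most one repeat. It is
\begin{equation}\label{Extremal}
d^0_i=\begin{cases}d-i+1&\text{if }i\leq r-f,\\ d-i+2&\text{if }i>r-f,\end{cases}
\qquad\text{where}\quad c_1=rd-\binom r2+f .
\end{equation}
The $f(r-f)$ pairs $i\leq r-f<j$ have average difference $j-i=r/2$, so
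\[
\Delta(\mathbf d^0)=-\kappa_r+(r-1)f(r-f).
\]
Thus the number $\delta$ of \eqref{delta} is $c_2(E)-c_2\big(\bigoplus\CO(d_i^0)\big)$. Both
$\delta$ and $e$ are unchanged by twisting, and also by dualizing a reflexive sheaf, which
replaces $f$ by $-f$ modulo $r$.

\begin{lemma}\label{Sequences}
If $\mathbf d\neq\mathbf d^0$ is admissible with sum $c_1$, then
\[
\Delta(\mathbf d)\geq\Delta(\mathbf d^0)+2r\max(1,e-2).
\]
\end{lemma}

\begin{proof}
Let $i<j$ be the first and last repeats of $\mathbf d$; in particular $r\geq3$. Raise $d_i$ by
one and lower $d_{j+1}$ by one. The new sequence $\mathbf d'$ is admissible, and
$\Delta(\mathbf d)-\Delta(\mathbf d')=2rg$, where $g=d'_i-d'_{j+1}-1\geq1$. Iterating, we
reach $\mathbf d^0$. It suffices to show that $g\geq e-2$ at the last step, where
$\mathbf d'=\mathbf d^0$.

The sequence $\mathbf d'$ has a repeat at $i-1$ unless $i=1$, and one at $j+1$ unless
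$j+1=r$. As it has at most one repeat, there are three cases.
\begin{itemize}
\item If $i=1$ and $j+1<r$, then $r-f=j+1\geq3$ and $g=r-f-2$.
\item If $i>1$ and $j+1=r$, then $f=r-i+1\geq3$ and $g=f-2$.
\item If $i=1$ and $j+1=r$, then either $f=0$, $e=r$ and $g=r-2$, or else $f>0$, $e\leq r-1$
and $g=r-3$.
\end{itemize}
In each case $g\geq e-2$.
\end{proof}

\begin{corollary}\label{Lower}
Every semistable co-Higgs sheaf on $\PP^n$ has $\delta\geq0$, and hence
$\Delta\geq-\kappa_r$. If it is reflexive and $\delta<e-2$, then its Grothendieck numbers on
a general line are $\mathbf d^0$. \qed
\end{corollary}

\section{Spectral hypersurfaces}\label{SecSpectral}

The total space of $\CO(1)$ over $\PP^n$ is the complement of a point $p\in\PP^{n+1}$. Let $S$
be a hypersurface of degree $r$ not containing $p$, and $\pi:S\to\PP^n$ the projection. Then
$\pi_*\CO_S=\bigoplus_{i=0}^{r-1}\CO(-i)$. For a closed subscheme $Y\subset S$ of dimension at
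most $n-1$, with ideal sheaf $I_Y\subseteq\CO_S$, put
\[
E_Y=\pi_*I_Y .
\]
This is a torsion-free sheaf of rank $r$. Being the kernel of $\pi_*\CO_S\to\pi_*\CO_Y$, it is
reflexive exactly when every associated component of $Y$ has dimension $n-1$.

Multiplication by the fibre coordinate gives $A:E_Y\to E_Y(1)$. For any nonzero
$v\in H^0(T(-1))$, the product $\phi=A\otimes v$ is a co-Higgs field. If $S$ is integral, the
generic fibre of $E_Y$ is one-dimensional over $\CC(S)$. There is then no invariant subsheaf
of intermediate rank, and $(E_Y,\phi)$ is stable.

\begin{lemma}\label{Count}
Let $C$ be the intersection of $Y$ with a general $\PP^3$ through $p$, and suppose that its
one-dimensional part has degree $k\leq r$. Then $E_Y$ has $f\equiv-k\pmod r$ and
\[
\delta=\chi(\CO_C)-\tfrac12k(3-k).
\]
In particular, $\delta=0$ if $C$ is empty or a plane curve.
\end{lemma}

\begin{proof}
Restrict to the general plane over which $C$ lies. If $\ell$ is a line in that plane, then
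$\sum_{0\leq i<k}\chi(\CO_\ell(-i))=k(3-k)/2$. So in its Grothendieck group
\[
[\pi_*\CO_C]=\sum_{0\leq i<k}[\CO_\ell(-i)]+\big(\chi(\CO_C)-\tfrac12k(3-k)\big)[\mathrm{pt}].
\]
Subtracting the first sum from $[\pi_*\CO_S]$ leaves the class of
\[
\bigoplus_{0\leq i<k}\CO(-i-1)\oplus\bigoplus_{k\leq i<r}\CO(-i).
\]
This has the form \eqref{Extremal} with $c_1=-\binom r2-k$. Subtracting a point raises $c_2$
by one.
\end{proof}

\begin{proposition}\label{Existence}
Let $r\geq3$, and fix $c_1$. Stable co-Higgs sheaves exist on $\PP^n$ for every $\delta\geq0$.
Reflexive ones exist for $\delta=0$ and for every $\delta\geq e-2$.
\end{proposition}

\begin{proof}
Take $p=(1:0:\cdots:0)$ and
\[
S:\quad x_0^r+x_1^r+x_0x_1x_3^{r-2}=0 .
\]
This is integral, by Eisenstein's criterion at $x_0$ applied to the reciprocal polynomial in
$x_3$. It is the cone over a surface $S_0\subset\PP^3$. We take for $Y$ the cone over a
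subscheme $C\subset S_0$, defined by its saturated ideal. A general $\PP^3$ through $p$ meets
$Y$ in a copy of $C$.

The plane curve with ideal $(x_0,x_1^k)$, $0\leq k<r$, lies on $S_0$. It gives a reflexive sheaf
with $\delta=0$ and any prescribed $f$. Adding distinct points of $S_0$ outside the curve gives
torsion-free sheaves with every $\delta>0$.

For the remaining values we use extremal curves \cite{Ha,MP}. For $a\geq0$, let $C$ have ideal
\[
\big(x_0^2,\;x_0x_1,\;x_1^e,\;x_0x_3^{a+e-2}-x_1^{e-1}x_2^a\big).
\]
It lies on $S_0$ because $2\leq e\leq r$. As a $\CC[x_2,x_3]$-module, its coordinate ring has
generators $1,x_1,\dots,x_1^{e-1},x_0$ and one relation. That relation involves the last two
generators, with coefficients that have no common zero on $\PP^1$. Hence the direct image of
$\CO_C$ on $\PP^1$ is
\[
\CO\oplus\CO(-1)\oplus\cdots\oplus\CO(-e+2)\oplus\CO(a-1).
\]
So $C$ has degree $e$ and no isolated or embedded points. By Lemma \ref{Count}, the reflexive
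sheaf $E_Y$ has $\delta=a+e-2$ and $f\equiv-e$. Its dual has $f\equiv e$.

In each case a twist produces the prescribed $c_1$.
\end{proof}

\section{Stable Chern classes}

We now show that Proposition \ref{Existence} lists all the possibilities. We need
Hartshorne's theorem \cite{Ha}: \emph{a curve of degree $k\geq3$ in $\PP^3$, with no isolated
or embedded points, is either a plane curve or has arithmetic genus at most $\binom{k-2}2$.}
In the second case the genus falls short of that of a plane curve by at least $k-2$.

\begin{theorem}\label{Main}
Let $n\geq2$ and $r\geq3$. Let $c_1,c_2$ be integers, and define $f$, $e$ and $\delta$ as in the
introduction.
\begin{enumerate}
\item[(a)] A semistable co-Higgs sheaf on $\PP^n$ with invariants $(r,c_1,c_2)$ exists if and
only if $\delta\geq0$. In that case a stable one exists.
\item[(b)] A stable reflexive co-Higgs sheaf with these invariants exists if and only if
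$\delta=0$ or $\delta\geq e-2$.
\end{enumerate}
For $n=2$, part \textup{(b)} classifies the Chern classes of stable co-Higgs bundles.
\end{theorem}

\begin{proof}
By Corollary \ref{Lower} and Proposition \ref{Existence}, it remains to show that a stable
reflexive $(E,\phi)$ with $0\leq\delta<e-2$ has $\delta=0$. We may assume $e\geq4$. After
dualizing if necessary we have $f\leq r/2$, and then $r-f\geq e$. By Corollary \ref{Lower}, the
Grothendieck numbers are those of \eqref{Extremal}, the largest being $d$. We use the notation
of \S\ref{SecLines}.

\smallskip
\emph{Step 1: $F^d$ and $F^{d-1}$ descend.}
Put $m=r-f-1$, so that $m\geq e-1\geq3$. In the chain
\[
G^d\longrightarrow G^{d-1}\longrightarrow\cdots\longrightarrow G^{d-m}
\]
every space except possibly the last is one-dimensional. By Proposition \ref{GM}, the pair
$(u,w)$ is nonzero on each arrow. Replace the last space by a one-dimensional quotient for which
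this remains true, and choose bases. The $k$-th arrow is then a nonzero vector
$p_k\in\CC(t)^2$, whose entries represent $u$ and $w$.

For three consecutive arrows, the two components of $[u,w]$ are
\[
\alpha=\det(p_{k+1},p_k),\qquad\beta=\det(p_{k+2},p_{k+1}).
\]
The relations \eqref{Heisenberg} say that $\alpha p_{k+2}=\beta p_k$. Taking determinants with
$p_{k+1}$ gives $\alpha\beta=-\alpha\beta$. So one of $\alpha,\beta$ vanishes, and then both do,
since $p_k$ and $p_{k+2}$ are nonzero. Thus $p_1,\dots,p_m$ are all proportional.

If their first entries were nonzero, Proposition \ref{GM} would give $\delta\geq m\geq e-1$,
contrary to assumption. Hence $u_d=u_{d-1}=0$.

\smallskip
\emph{Step 2: up to a scalar field, $\phi=A\otimes v$.}
We now have saturated subsheaves $F^d\subset F^{d-1}\subset E$. The first is reflexive of rank
one, so it is $\CO(d)$. The quotient $F^{d-1}/F^d$ has rank one and degree $d-1$. Applying (ii)
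for varying $z$ shows that $\phi(F^d)\subseteq F^{d-1}\otimes T$. The induced map
$\CO(d)\to\CO(d-1)\otimes T$ is a section $v$ of $T(-1)$. It is nonzero by (iii), and so
vanishes at a single point.

Let $U$ be the smallest saturated invariant subsheaf containing $F^d$, and let $k$ be its rank.
If a rational one-form $\xi$ annihilates $v$, then $\phi_\xi$ preserves the generic fibre of
$F^d$ and acts on it by a scalar. The components of $\phi$ commute, so $\phi_\xi$ acts on the
whole generic fibre of $U$ by that scalar. Subtract from $\phi$ the global vector field
$\frac1k\Tr(\phi|_U)$. All these scalars become zero, so
\[
\phi|_U=A\otimes v
\]
for a map $A:U\to U(1)$ defined away from the zero of $v$. As $U$ is reflexive, $A$ extends
across that point.

The generic fibre of $U$ is generated from $F^d$ by $A$. The powers of $A$ therefore give an
injection
\begin{equation}\label{Cyclic}
\CO(d)\oplus\CO(d-1)\oplus\cdots\oplus\CO(d-k+1)\longrightarrow U .
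\end{equation}
If $k<r$, then $f\leq r/2$ yields
\[
\mu(U)\geq d-\frac{r-2}2\geq d-\frac{r-1}2+\frac fr=\mu(E),
\]
which contradicts stability. So $U=E$.

\smallskip
\emph{Step 3: reduction to a space curve.}
Let $S$ be the hypersurface defined by the characteristic polynomial of $A$, as in
\S\ref{SecSpectral}. It need not be integral. Now \eqref{Cyclic} is an injection
$\pi_*\CO_S(d)\to E$ of $\pi_*\CO_S$-modules, and its cokernel is a torsion sheaf with $c_1=f$.
The relative dualizing sheaf of $\pi$ is $\CO_S(r-1)$. Dualizing, we get an injection of
$\pi_*\CO_S$-modules
\[
E^*\longrightarrow\pi_*\CO_S(r-1-d).
\]
Hence a twist of $E^*$ is $E_Y$ for a subscheme $Y\subset S$.

Let $C$ be the section of $Y$ in Lemma \ref{Count}. It has degree $f$. It has no isolated or
embedded points, because $\pi_*\CO_C$ is the cokernel of an injection of vector bundles on a
plane. If $f\leq1$, then $C$ is empty or a line, and $\delta=0$. If $f\geq2$, then
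$f\geq e\geq4$. By Hartshorne's theorem and Lemma \ref{Count}, either $\delta=0$ or
$\delta\geq f-2\geq e-2$. The second alternative is excluded.
\end{proof}

Slope stability implies Gieseker stability, and Gieseker semistability implies slope
semistability. So part (a) also decides which Gieseker moduli spaces of co-Higgs sheaves on
$\PP^2$ are nonempty.

\begin{remark}
The gap depends on the condition $\phi\wedge\phi=0$. Consider
$E=\CO\oplus T^*\oplus\wedge^2T^*$ on $\PP^2$, with $\phi_\xi=\xi\wedge{}$. It has $r=e=4$ and
$\delta=1$. Its proper saturated invariant subsheaves have slope at most $-2$, while
$\mu(E)=-3/2$. So it is stable and lies in the gap, but the operators $\phi_\xi$ do not commute.
\end{remark}

\begin{remark}\label{RankTwo}
In rank two on $\PP^2$, normalize $c_1$ to be $0$ or $-1$, so that $\delta=c_2$. Part (a)
remains true: take for $S$ a smooth quadric, and for $Y$ a finite set, with or without a line.
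\emph{A stable co-Higgs bundle exists if and only if $c_2\geq0$ and $(c_1,c_2)\neq(0,1)$.}
The quadric provides $c_2=0$. Ordinary stable bundles with $\phi=0$ provide all the other
listed values \cite{DL}.

Suppose that a stable co-Higgs bundle has $(c_1,c_2)=(0,1)$. It is trivial on a general line by
Proposition \ref{GM}, so $H^0(E(-1))=H^2(E)=0$. As $\chi(E)=1$, there is a section $s$, and it
vanishes at exactly one point. Commuting trace-free $2\times2$ matrices are proportional, so the
trace-free part of $\phi$ takes values in some $\CO(j)\subset T$, necessarily with $j\leq1$. On
each line through the zero of $s$, the section spans a subbundle $\CO(1)$ with quotient
$\CO(-1)$. There is no nonzero map $\CO(1)\to\CO(j-1)$. Hence $s$ spans an invariant subsheaf of
slope zero, a contradiction.
\end{remark}

\section{Other surfaces}

In this section $X$ is a surface. We recall three facts about volumes \cite[\S\S2.2--2.3]{Lz}.
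The volume is a continuous function of the numerical class, and is positive exactly on big
classes. It is multiplied by the degree under a generically finite pullback. A big rational
divisor $L$ has a Zariski decomposition $L=P+N$ into rational divisors, with $P$ nef, $N$
effective, $P$ orthogonal to every component of $N$, and $\vol(L)=P^2$.

The bound of Lemma \ref{Basic} depends on the polarization. We remove this dependence by moving
the polarization until the pair becomes strictly semistable. For sheaves without a field this is
a familiar device \cite{HL,La}.

\begin{lemma}\label{Wall}
Let $\alpha,\beta$ be polarizations, and let $(E,\phi)$ be a $V$-pair that is $\alpha$-semistable
but not $\beta$-stable. Then there is a saturated invariant subsheaf $F$ with $0<\rk F<r$ such
that the pairs $F$ and $E/F$ are semistable for some polarization, and
\[
\frac{\Delta(E)}r\geq\frac{\Delta(F)}{\rk F}+\frac{\Delta(E/F)}{\rk E/F}.
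\]
\end{lemma}

\begin{proof}
We first find a polarization $\gamma$ for which $(E,\phi)$ is semistable but not stable. If it is
$\beta$-semistable, take $\gamma=\beta$. Otherwise, scale $\alpha$ and $\beta$ to be integral, and
put $\eta_F=rc_1(F)-(\rk F)c_1(E)$ for each saturated invariant $F$. The integers
$\eta_F\cdot\beta$ are bounded above. So the nonnegative fractions
$-(\eta_F\cdot\alpha)/(\eta_F\cdot\beta)$, for those $F$ with $\eta_F\cdot\beta>0$, have bounded
denominators and attain a minimum $t$. Take $\gamma=\alpha+t\beta$.

Now let $F$ be a saturated invariant subsheaf of intermediate rank with $\eta_F\cdot\gamma=0$.
Both $F$ and $E/F$ are $\gamma$-semistable pairs. Since $\gamma$ is nef and nonzero, the Hodge
index theorem gives $\eta_F^2\leq0$. The inequality follows from \eqref{Additive}.
\end{proof}

\begin{proposition}\label{Twisted}
Let $0\to L\to V\to M$ be exact, where $V$ is a vector bundle and $L,M$ are line bundles. Suppose
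that $M\cdot\beta\leq0$ for some polarization $\beta$. Then every $V$-pair of rank $r$ that is
semistable for some polarization satisfies
\[
\Delta(E)\geq-\kappa_r\vol(L).
\]
\end{proposition}

\begin{proof}
We use induction on $r$, for all surfaces and all $V$ at once. The case $r=1$ is clear. The
function $\kappa_r/r=(r^3-r)/12$ is superadditive. So Lemma \ref{Wall} and the induction
hypothesis prove the inequality as soon as there is one polarization for which the pair is not
stable. We may assume that $E$ is locally free and $\Tr\phi=0$. Let $\psi:E\to E\otimes M$ be the
map induced by $\phi$.

Suppose first that $\psi=0$, so that $(E,\phi)$ is an $L$-pair. Fix an ample $H$. For rational
$t\geq0$ with $L+tH$ big, let $P_t$ be the nef part of $L+tH$. Then
\[
L\cdot P_t\leq(L+tH)\cdot P_t=P_t^2=\vol(L+tH).
\]
We may assume that the pair is stable for every $P_t$. Lemma \ref{Basic} with $\tau=1$ gives
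$\Delta(E)\geq-\kappa_r\vol(L+tH)$. The infimum of these volumes is $\vol(L)$, whether or not $L$
is big.

Suppose now that $\psi\neq0$. Normalize $X$ in a Galois extension of $\CC(X)$ that contains an
eigenvalue of $\psi$, and resolve equivariantly to get $\sigma:X'\to X$. The eigenvalue is
integral, so it is a section $\lambda$ of $\sigma^*M$.

The pulled-back pair $E'$ is semistable for the pulled-back polarization. Otherwise its maximal
destabilizing invariant subsheaf would be Galois-invariant. Away from the curves contracted by
$\sigma$, which have degree zero, it would be the pullback of a destabilizing invariant subsheaf
of $E$.

The kernel of $\sigma^*V\to\sigma^*M$ is $\sigma^*L$ twisted by an effective sum of contracted
curves, so its volume is $\deg\sigma\cdot\vol(L)$. Also $\Delta(E')=\deg\sigma\cdot\Delta(E)$. It
therefore suffices to show that $E'$ is not $\sigma^*\beta$-stable.

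As $\psi$ is nonzero and trace-free, it is not scalar. Thus $K=\ker(\sigma^*\psi-\lambda)$ has
intermediate rank. Since $\psi$ commutes with $\phi$, both $K$ and the image of
$(E'/K)\otimes\sigma^*M^{-1}$ are invariant subsheaves of $E'$. Stability would give
\[
\mu(E')<\mu(E'/K)<\mu(E')+\sigma^*M\cdot\sigma^*\beta\leq\mu(E'),
\]
which is impossible.
\end{proof}

Let $\nu(X)$ be the supremum of $\vol(L)$ over all line bundles $L$ that embed in $T$ as
subsheaves. The proof below shows that the supremum is attained.

\begin{theorem}\label{Surfaces}
Let $X$ be a smooth projective surface and $H$ any ample class.
\begin{enumerate}
\item[(a)] Every semistable co-Higgs sheaf of rank $r$ has $\Delta(E)\geq-\kappa_r\,\nu(X)$.
\item[(b)] If $\nu(X)>0$, then for all large $r$ there is a stable co-Higgs bundle of rank $r$ with
$\Delta(E)=-\kappa_r\,\nu(X)+O(r^2)$.
\end{enumerate}
In particular, Bogomolov's inequality holds for all semistable co-Higgs sheaves on $X$ if and only
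if $T$ contains no big line bundle.
\end{theorem}

\begin{proof}
If $X$ is not uniruled, then $\mu_{\max}(T)\leq0$ by Miyaoka's generic semipositivity theorem
\cite{Mi}. So $\nu(X)=0$, and Lemma \ref{Basic} applies with $\tau=0$. If $X=\PP^2$, the largest
line bundle in $T$ is $\CO(1)$. So $\nu(X)=1$, and Corollary \ref{Lower} applies.

Every other surface has a morphism $\rho:X\to B$ to a smooth curve with general fibre $\PP^1$. Let
$L$ be the kernel of $T\to M=\rho^*T_B$, and let $\beta$ be the class of a fibre. A line bundle in
$T$ embeds either in $L$ or in $M$, and $M$ is not big. Hence $\nu(X)=\vol(L)$, and Proposition
\ref{Twisted} completes the proof of (a).

For (b), take $L\subset T$ of volume $\nu(X)$, with Zariski decomposition $P+N$. Put
\[
D_i=iL-\lfloor iN\rfloor=iP+\{iN\},\qquad E=\bigoplus_{i=0}^{r-1}\CO(-D_i).
\]
The divisor $L+D_i-D_{i+1}=\lfloor(i+1)N\rfloor-\lfloor iN\rfloor$ is effective, so it gives a
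nonzero map $\CO(-D_i)\to\CO(-D_{i+1})\otimes L$. These maps form a co-Higgs field. Its saturated
invariant subsheaves are the sums $E_k$ of the terms with $i\geq k$. The fractional parts $\{iN\}$
take finitely many values. So there is a constant $c$, independent of $r$, with
\[
\mu(E)-\mu(E_k)\geq\frac kr\Big(\frac r2\,P\cdot H-c\Big)\qquad(0<k<r).
\]
Thus $E$ is stable for large $r$. Finally, $P$ is orthogonal to each $\{iN\}$, and so
\[
\Delta(E)=-\sum_{i<j}(D_j-D_i)^2=-\kappa_rP^2+O(r^2).\qedhere
\]
\end{proof}

\begin{remark}
Let $X$ be geometrically ruled, with fibre class $\beta$ and a minimal section $\Sigma$ of
self-intersection $-k$. Then $L\equiv2\Sigma+k\beta$. For $k>0$ its nef part is $\Sigma+k\beta$,
and for $k\leq0$ it is nef of square zero. Hence $\nu(X)=\max(k,0)$. Blowing up does not increase
$\nu$, since a line bundle in the tangent bundle pushes forward to one of at least the same volume.
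So Bogomolov's inequality holds for co-Higgs sheaves on every del Pezzo surface except $\PP^2$ and
its blow-up at one point.
\end{remark}

\begin{remark}
Taking $V=L\oplus\CO$ in Proposition \ref{Twisted} gives $\Delta(E)\geq-\kappa_r\vol(L)$ for
semistable $L$-pairs, for any line bundle $L$ and any polarization. The case $L=K_X$ is that of
Vafa--Witten pairs.
\end{remark}

\section{Higher dimension}

Two known theorems reduce the general case to that of projective space. The first is due to
H\"oring \cite{Ho}: if $H$ is an ample line bundle and $X\not\cong\PP^n$, then $T^*\otimes H$ is
generically nef with respect to $H$, that is, $\mu_{\max}(T)\leq H^n$. The second is due to Wahl
\cite{Wa}: if $n\geq2$ and $T$ contains an ample line bundle, then $X\cong\PP^n$ and the line
bundle is $\CO(1)$.

\begin{theorem}\label{Uniform}
Let $H$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\geq2$. Every
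semistable co-Higgs sheaf of rank $r$ satisfies
\[
\Delta(E)\cdot H^{n-2}\geq-\frac{r^2(r^2-1)}{12}\,H^n .
\]
For each $r\geq2$, equality is attained if and only if $(X,H)\cong(\PP^n,\CO(1))$.
\end{theorem}

\begin{proof}
If $X\not\cong\PP^n$, H\"oring's theorem lets us apply Lemma \ref{Basic} with $\tau=1$. Equality
would produce an ample line bundle in $T$, contradicting Wahl's theorem.

If $(X,H)=(\PP^n,\CO(k))$, Corollary \ref{Lower} gives $\Delta(E)\cdot H^{n-2}\geq-\kappa_rk^{n-2}$.
This proves the inequality, and shows that it is strict for $k,r\geq2$. For $k=1$, equality is
attained by $\pi_*\CO_S$, for any integral $S$ as in \S\ref{SecSpectral}.
\end{proof}

\end{document}
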